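\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{qst}[Thm]{Question}
\newtheorem{rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\title[Symmetries whose lifts have infinite order]{A symmetry of the Elliott invariant all of whose lifts have infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simple separable unital AH-algebra with a unique trace, together with an order two automorphism of its Elliott invariant which is induced by an automorphism of the algebra, but by none of finite order. This answers a question of Blackadar.
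\end{abstract}

\maketitle

The Elliott invariant $\Ell(A)$ of a unital $C^*$-algebra $A$ records the ordered group $K_0(A)$, the class of the unit, the group $K_1(A)$, and the tracial states with their pairing against $K_0(A)$. If $A$ is simple, separable, nuclear and $\Zh$-stable, and satisfies the Universal Coefficient Theorem, then the classification theorem (\cite{EGLN,TWW,CGSTW}) shows that every automorphism of $\Ell(A)$ lifts to an automorphism of $A$. Without $\Zh$-stability this is false: Hirshberg and Phillips (\cite{HP}) found a simple AH-algebra whose invariant has an automorphism of order two with no lift.

When a symmetry of finite order does lift, one would like the lift to have the same order. This problem goes back to Blackadar, who raised it for AF-algebras in \cite[10.11.3]{Blackadar}. Lifts of the right order are known to exist in the following cases, among others.
\begin{enumerate}
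\item The algebra is a Kirchberg algebra in the UCT class. This is due to Katsura (\cite{Katsura}), after results for order two in \cite{BKP} and for prime order in \cite{Spielberg}.
\item The algebra belongs to one of several classifiable classes and absorbs the UHF-algebra $M_{n^\infty}$, where $n$ is the order of the symmetry. See \cite{BS}.
\end{enumerate}
In the other direction, Blackadar asked whether there is a simple separable stably finite unital nuclear $C^*$-algebra $C$ with an order two automorphism of $\Ell(C)$ which is induced by some $\alpha \in \Aut(C)$, but by no $\alpha$ with $\alpha \circ \alpha = \id_C$. The question is recorded as \cite[Question 3.8]{HP}.

We show here that such an algebra exists; see Corollary~\ref{cor:main}. In our example every lift has infinite order, even modulo approximately inner automorphisms, and the symmetry can be given any finite order $n \geq 2$.

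The obstruction in \cite{HP} is the radius of comparison of corners. It can show that a symmetry has no lift, whereas we need to control all the lifts of a symmetry which has one. For this we use $K$-theory with finite coefficients. The action of an automorphism on those groups is not determined by its action on $K_0$ and $K_1$, but it must preserve positivity. In our example, that requirement forces the action to have infinite order.

The order on $K$-theory with coefficients was introduced for the classification of non-simple algebras of real rank zero (\cite{DL,Eilers,DG}). To retain the information it carries in a simple algebra, we use Villadsen's method of twisting point evaluations by line bundles and computing Euler classes (\cite{Villadsen}). The automorphism is built as in \cite{Hirshberg}: an odometer acts periodically on each stage of the inductive system and permutes the point evaluations.

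Throughout, vector bundles are complex, homology and cohomology have integer coefficients, and a trace is a tracial state. In $K^0$ of a space, an integer $k$ stands for the trivial bundle of rank $k$. We use two facts about the stable range (\cite[Chapter 9, Theorems 1.2 and 1.5]{Husemoller}). Over a finite complex of dimension at most $5$, every $K^0$-class of virtual rank two is the class of a rank two bundle. Over a finite complex of dimension at most $4$, every stably trivial rank two bundle is trivial.

\begin{Thm}\label{thm:main}
Let $n \geq 2$. There exist a simple separable unital AH-algebra $C$ with a unique trace and an automorphism $\alpha$ of $C$ with the following properties.
\begin{enumerate}
\item[(i)] The automorphism of $\Ell(C)$ induced by $\alpha$ has order $n$.
\item[(ii)] If $\beta \in \Aut(C)$ induces the same maps as $\alpha$ on $K_0(C)$ and $K_1(C)$, then no power $\beta^j$ with $j \geq 1$ is approximately inner.
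\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor:main}
There exist a simple separable stably finite unital nuclear $C^*$-algebra $C$ in the UCT class and an automorphism $F$ of $\Ell(C)$ with $F \circ F = \id$, such that $F$ is induced by an automorphism of $C$ but not by any automorphism of finite order. In particular, the homomorphism from $\Aut(C)$ onto its image in $\Aut(\Ell(C))$ does not split.
\end{Cor}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Apply Theorem~\ref{thm:main} with $n = 2$, and let $F$ be induced by $\alpha$. AH-algebras are nuclear and satisfy the UCT, and a simple unital $C^*$-algebra with a trace is stably finite. By (ii), no positive power of a lift of $F$ is the identity. A splitting would send $F$ to a lift of order two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with an outline for $n = 2$. Let $N$ be a power of $2$. Take a disc, wrap its boundary $N$ times around a circle, and identify the center with a point of that circle. The $N$ radii which end at this point become loops $\gamma_0, \ldots, \gamma_{N-1}$, and rotation by $2\pi/N$ permutes them cyclically. The rotation acts trivially on $K$-theory. With coefficients in $\Z/N$, however, there is a class $\kappa$ which takes the value $j$ on $\gamma_j$, and its orbit has length $N$.

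We then attach two families of $2$-spheres, one along the even loops and one along the odd loops. They carry line bundles $\lambda_0$ and $\lambda_1$, and the rotation now induces an involution on $K$-theory which exchanges these. Modulo $2$, the class $\kappa$ vanishes on the even loops and not on the odd ones. As a result $1 + [\lambda_0] + \kappa$ is the class of a vector bundle, while $1 + [\lambda_1] + \kappa$ is not. So any lift of the involution must shift the values of $\kappa$ by an odd amount, and its order is then divisible by $N$. We place these spaces, with $N$ tending to infinity, in a Villadsen system, which makes the limit simple and preserves the obstruction.

We turn to the details. Fix $n \geq 2$, and set $N_m = n^{m+1}$ for $m \geq 0$. Let $D \subset \C$ be the closed unit disc, and regard $S^1$ as $[0,1]$ with its endpoints identified. Fix a base point $s_0 \in S^2$, and let $H$ be the Hopf line bundle over $S^2$.

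\begin{enumerate}
\item\label{c:B} For $N \geq 1$, let $M(N)$ be the quotient of $D$ in which $z$ is identified with $e^{2\pi i/N}z$ whenever $|z| = 1$. Let $B(N)$ be obtained from $M(N)$ by identifying the images of $0$ and $1$; this point is the base point of $B(N)$. Multiplication by $e^{2\pi i/N}$ induces a homeomorphism $\theta_N$ of $B(N)$. Define based loops in $B(N)$ by
\[
\gamma_j(t) = t e^{2\pi i j/N} \quad (j \in \Z) \qquad \text{and} \qquad c(t) = e^{2\pi i t/N} .
\]
Then $\theta_N \circ \gamma_j = \gamma_{j+1}$ and $\theta_N \circ c = c$. The space $B(N)$ is obtained from the wedge of the two circles $\gamma_0$ and $c$ by attaching a $2$-cell along $\gamma_0 c^N \gamma_0^{-1}$. Thus $H_2(B(N)) = 0$ and
\[
H_1(B(N)) = \Z[\gamma_0] \oplus (\Z/N)[c] , \qquad [\gamma_j] = [\gamma_0] + j[c] .
\]
The map $\gamma_0 \colon S^1 \to B(1)$ is a homotopy equivalence.

\item\label{c:X} Suppose that $n$ divides $N$. The identity map of $D$ induces a map $\iota \colon B(N/n) \to B(N)$, with $\iota \circ \theta_{N/n} = \theta_N^n \circ \iota$. Let $X(N)$ be the quotient of
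\[
B(N) \sqcup \big( B(N/n) \times S^2 \times \{0, 1, \ldots, n-1\} \big)
\]
in which $(z, s_0, j)$ is identified with $\theta_N^j(\iota(z))$. This is a connected finite CW complex (take all the radii $\gamma_j$ as $1$-cells). It retracts onto $B(N)$ by $r(z,s,j) = \theta_N^j(\iota(z))$.

Define a homeomorphism $\sigma$ of $X(N)$ to be $\theta_N$ on $B(N)$, and
\[
\sigma(z,s,j) =
\begin{cases}
(z, s, j+1) & \text{if } j < n-1 , \\
(\theta_{N/n}(z), s, 0) & \text{if } j = n-1 .
\end{cases}
\]
Then $\sigma^N = \id$ and $r \circ \sigma = \theta_N \circ r$.

\item\label{c:lambda} Let $\lambda_j$ be the pullback of $H$ under the map $X(N) \to S^2$ which sends $(z,s,j)$ to $s$, and sends $B(N)$ and the other $n-1$ pieces to $s_0$. With indices taken modulo $n$, we have $(\sigma^{-1})^* \lambda_j = \lambda_{j+1}$. Define
\[
\eta \colon S^1 \times S^2 \to X(N) , \qquad \eta(t,s) = (\gamma_0(t), s, 1) .
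\]
Then $\eta(t,s_0) = \gamma_1(t) \in B(N)$, and $\eta^* \lambda_1$ is the pullback of $H$ from the second factor.

\item\label{c:pi} The self-map $te^{i\vartheta} \mapsto te^{in\vartheta}$ of $D$ induces surjections $B(nN) \to B(N)$. Together with the identity in the coordinates $s$ and $j$, these give surjections $X(N_{m+1}) \to X(N_m)$. We write $\pi$ for all of these maps. They satisfy
\[
\pi \circ \sigma = \sigma \circ \pi , \quad \pi \circ r = r \circ \pi , \quad \pi \circ \gamma_j = \gamma_j , \quad \pi^* \lambda_j = \lambda_j .
\]

\item\label{c:Z} We recursively choose positive integers $e_1, e_2, \ldots$, spaces
\[
P_m = \CP^{2e_1} \times \cdots \times \CP^{2e_m} , \qquad Z_m = X(N_m) \times P_m ,
\]
and $\Z/N_m$-equivariant Hermitian vector bundles $\xi_m$ over $Z_m$. Here the generator of $\Z/N_m$ acts on $Z_m$ by $\sigma \times \id$, which we again call $\sigma$. We let $p_m \colon Z_{m+1} \to Z_m$ be the product of $\pi$ with the coordinate projection $P_{m+1} \to P_m$, and we fix a metric on each $Z_m$. We write $L_i$ for the tautological line bundle over the $i$-th factor $\CP^{2e_i}$, and for its pullbacks.

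Let $P_0$ be a point, and let $\xi_0$ be the trivial line bundle with the trivial action on the fibre. Given $\xi_m$, choose a finite $\sigma$-invariant set $E_m \subset Z_m$ with $|E_m| \geq m+2$, whose image in $Z_l$ is $\frac{1}{m+1}$-dense for all $l \leq m$. This is possible because the maps $p_l$ are onto and $\sigma$ has finite order on $Z_m$. The Hilbert space $V_m = \bigoplus_{z \in E_m} (\xi_m)_z$ carries a unitary representation of $\Z/N_m$. Set
\[
e_{m+1} = \dim V_m , \qquad \xi_{m+1} = p_m^* \xi_m \oplus (V_m \otimes L_{m+1}) .
\]
The group $\Z/N_{m+1}$ acts on the first summand by pullback. On the second, it acts on $V_m$ through $\Z/N_m$, and trivially on the fibres of $L_{m+1}$. If we forget the action, then $\xi_m$ is the sum of a trivial line bundle and
\[
\zeta_m = L_1^{\oplus e_1} \oplus \cdots \oplus L_m^{\oplus e_m} .
\]

\item\label{c:C} Let $C_m$ be the $C^*$-algebra of continuous sections of $\End(\xi_m)$. Define injective unital homomorphisms $\varphi_m \colon C_m \to C_{m+1}$ by
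\[
\varphi_m(f) = p_m^* f \oplus \Big( \Big( \bigoplus_{z \in E_m} f(z) \Big) \otimes 1_{L_{m+1}} \Big) ,
\]
and let $C = \varinjlim (C_m, \varphi_m)$. Let $\alpha_m \in \Aut(C_m)$ be conjugation by the generator of $\Z/N_m$. That is, if $U_z \colon (\xi_m)_z \to (\xi_m)_{\sigma(z)}$ are the unitaries which give the action, then
\[
\alpha_m(f)(\sigma(z)) = U_z f(z) U_z^* .
\]
\end{enumerate}

Replacing $f$ by $\alpha_m(f)$ conjugates $\bigoplus_{z \in E_m} f(z)$ by the unitary by which the generator acts on $V_m$. Since $p_m$ is equivariant as well, we have $\varphi_m \circ \alpha_m = \alpha_{m+1} \circ \varphi_m$. We let $\alpha$ be the resulting automorphism of the separable unital AH-algebra $C$.

To see that $C$ is simple, note that a nonzero closed ideal contains a nonzero $f \in C_l$ for some $l$. The image of $f$ in $C_m$ has the pullback of $f$ as a direct summand. For large $m$ it is therefore nonzero at some point of $E_m$. The image of $f$ in $C_{m+1}$ then vanishes nowhere, so it generates $C_{m+1}$ as an ideal.

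Each $C_m$ has a trace, so $C$ has one by compactness. Let $\tau$ be any trace on $C$. On $C_{m+1}$, it is the integral of the normalized fibrewise trace $\tr$ against a probability measure $\nu$. Hence for $f \in C_m$,
\[
\tau(f) = \frac{1}{1 + |E_m|} \Big( \int \tr f(p_m(z)) \, d\nu(z) + \sum_{z \in E_m} \tr f(z) \Big) .
\]
So two traces on $C$ differ by at most $2/(1+|E_m|)$ on the unit ball of $C_m$. Letting $m \to \infty$, we see that the trace is unique.

We next describe the maps induced on $K$-theory. Let $Y$ be a finite complex. The algebra $C_m$ is a full corner in a matrix algebra over $C(Z_m)$. Sending a projection to its range therefore identifies $K_0(C(Y) \otimes C_m)$ with $K^0(Y \times Z_m)$, and identifies classes of projections with classes of vector bundles. Under this identification, $\alpha_m$ induces $(\id \times \sigma^{-1})^*$, and $\varphi_m$ induces
\begin{equation}\label{eq:conn}
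a \mapsto (\id \times p_m)^* a + \sum_{z \in E_m} \big( a|_{Y \times \{z\}} \big) \cdot [L_{m+1}] .
\end{equation}
By induction, it follows that if $\lambda$ is a line bundle over $Z_0$, then
\begin{equation}\label{eq:line}
\text{the image of } [\lambda] \in K_0(C_0) \text{ in } K_0(C_m) \text{ is } [\lambda] + [\zeta_m] .
\end{equation}
Here and below, we omit from the notation pullbacks along $r$, $\pi$, $p_m$ and coordinate projections. We write $[\lambda_j] \in K_0(C)$ for the class coming from $C_0$. The class $[1_C]$ comes from the trivial line bundle over $Z_0$.

If $Y$ has a base point $y_0$ and $A$ is a $C^*$-algebra, set
\[
K(Y;A) = K_0 \big( C_0(Y \setminus \{y_0\}) \otimes A \big) ,
\]
so that $K_0(C(Y) \otimes A) = K_0(A) \oplus K(Y;A)$. This is a functor of both $Y$ and $A$. By Bott periodicity we identify $K(S^2;A)$ with $K_0(A)$, and $K(S^3;A)$ with $K_1(A)$. If $\widetilde{K}^0(Y) = 0$ and $a \in K(Y;C_m)$, then the sum in (\ref{eq:conn}) vanishes. In that case
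\begin{equation}\label{eq:limit}
K(Y;C) = \varinjlim \big( K(Y;C(Z_m)), \, p_m^* \big) .
\end{equation}
Taking $Y = S^3$ gives $K_1(C) = \varinjlim (K^1(Z_m), p_m^*)$.

It remains to prove the following two claims.

\begin{Claim}[A]
The automorphism of $\Ell(C)$ induced by $\alpha$ has order $n$.
\end{Claim}

\begin{Claim}[B]
Suppose that $\beta \in \Aut(C)$ agrees with $\alpha$ on $K_0(C)$ and $K_1(C)$. Then for every $j \geq 1$ there is a pointed finite complex $Y$ such that $\beta^j$ acts nontrivially on $K(Y;C)$.
\end{Claim}

Claim (B) implies part (ii) of the theorem, because an approximately inner automorphism of $C$ acts trivially on $K_0(C(Y) \otimes C)$.

We start with Claim (A). By (\ref{c:B}) in the construction, $\theta_N$ acts trivially on the torsion subgroup of $H_1(B(N))$ and on the quotient by that subgroup. So it acts trivially on
\[
H^1(B(N)) = \Hom(H_1(B(N)),\Z) \quad \text{and} \quad H^2(B(N)) = \Ext(H_1(B(N)),\Z) .
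\]
For a connected $2$-complex there are natural isomorphisms $K^1 \cong H^1$ and $K^0 \cong \Z \oplus H^2$. Therefore
\begin{equation}\label{eq:trivial}
\theta_N^* = \id \quad \text{on } K^*(B(N)) .
\end{equation}

The retraction $r$ gives a $\sigma$-invariant decomposition
\[
K^*(X(N)) = K^*(B(N)) \oplus K^*(X(N),B(N)) .
\]
By excision and Bott periodicity, the second summand is the sum of $n$ copies of $K^*(B(N/n))$, and $\sigma^n$ acts on each copy as $\theta_{N/n}$ does. By (\ref{eq:trivial}), $\sigma^n$ acts trivially on $K^*(X(N))$. Since $P_m$ has only even dimensional cells, we have $K^*(Z_m) = K^*(X(N_m)) \otimes K^0(P_m)$. Thus $\alpha^n$ acts trivially on $K_*(C)$. As the trace is unique, it acts trivially on $\Ell(C)$.

Now let $0 < j < n$. Then $\alpha_*^j [\lambda_0] = [\lambda_j]$. By (\ref{eq:line}), the image of $[\lambda_j] - [\lambda_0]$ in $K^0(Z_m)$ is again $[\lambda_j] - [\lambda_0]$. On a sphere in the $j$-th piece of $X(N_m)$, this restricts to $[H] - 1 \neq 0$. So $\alpha_*^j \neq \id$, and Claim (A) follows.

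We divide the proof of Claim (B) into five steps.

\smallskip
\emph{Step 1: finite coefficients.}
For $d \geq 2$, let $Y_d = S^2 \cup_d e^3$ be the reduced suspension of $M(d)$, where $M(d)$ is based at the image of $1$. Then $\widetilde{K}^0(Y_d) = 0$, so (\ref{eq:limit}) applies to $Y_d$. The cofibration $S^2 \to Y_d \to S^3$ gives an exact sequence, natural in $A$,
\begin{equation}\label{eq:bock}
K_1(A) \xrightarrow{\ d\ } K_1(A) \xrightarrow{\ \mu_d\ } K(Y_d;A) \xrightarrow{\ \partial_d\ } K_0(A) \xrightarrow{\ d\ } K_0(A) .
\end{equation}
The identity map of $D$ induces a map $M(n) \to M(N_m)$. Its suspension $h_m \colon Y_n \to Y_{N_m}$ commutes with the collapsing maps onto $S^3$, so
\begin{equation}\label{eq:reduce}
h_m^* \circ \mu_{N_m} = \mu_n .
\end{equation}

Fix a generator $g$ of $K^1(S^1)$. By (\ref{eq:bock}), the group $K(Y_d;C(S^1))$ is cyclic of order $d$, with generator $\mu_d(g)$. This class is the pullback of a generator of $\widetilde{K}^0(S^4)$ under the map
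\[
Y_d \times S^1 \to S^3 \times S^1 \to S^3 \wedge S^1 = S^4 .
\]
The second Chern class of a generator of $\widetilde{K}^0(S^4)$ generates $H^4(S^4)$, and the displayed map is onto on $H^4$. For $d = n$, the total Chern class is therefore
\begin{equation}\label{eq:u}
c(\mu_n(g)) = 1 + u , \quad \text{where } u \text{ generates } H^4(Y_n \times S^1) \cong \Z/n .
\end{equation}

\smallskip
\emph{Step 2: the classes $\kappa_m$.}
We show that if $d$ divides $N$, then
\begin{equation}\label{eq:loops}
(\gamma_0^*, \gamma_1^*) \colon K(Y_d;C(B(N))) \to K(Y_d;C(S^1))^2
\end{equation}
is an isomorphism. For a pointed finite complex $Q$, write $T(Q) = \widetilde{K}^0(Y_d \wedge Q)$. Since $\widetilde{K}^0(Y_d) = 0$, this group equals $K(Y_d;C(Q))$, and $T(S^2) = 0$. The cell structure of $B(N)$ gives an exact sequence
\[
0 = T(S^2) \to T(B(N)) \to T(S^1 \vee S^1) \to T(S^1) ,
\]
in which the last map is pullback along $\gamma_0 c^N \gamma_0^{-1}$. Pullback along a concatenation of based loops is the sum of the pullbacks. So the last map is $Nc^*$, which is zero because $T(S^1) \cong \Z/d$. Hence $(\gamma_0^*, c^*)$ is an isomorphism. As $\gamma_1$ is homotopic to the concatenation of $\gamma_0$ and $c$, we have $\gamma_1^* = \gamma_0^* + c^*$, and (\ref{eq:loops}) is an isomorphism too.

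Define $\kappa_m \in K(Y_{N_m};C(B(N_m)))$ by
\[
\gamma_0^* \kappa_m = 0 \qquad \text{and} \qquad \gamma_1^* \kappa_m = \mu_{N_m}(g) .
\]
We also write $\kappa_m$ for its pullback to $Z_m$, and for the resulting element of $K(Y_{N_m};C)$. By (\ref{eq:reduce}) and the relation $\pi \circ \gamma_j = \gamma_j$, the class $h_m^* \kappa_m$ and the pullback of $\kappa_0$ to $B(N_m)$ have the same image under (\ref{eq:loops}). So they are equal, and (\ref{eq:limit}) gives
\begin{equation}\label{eq:kappa}
h_m^* \kappa_m = \kappa_0 \quad \text{in } K(Y_n;C) .
\end{equation}
Moreover, $\partial_{N_m} \kappa_m \in K_0(C)$ comes from a class in $K^0(Z_m)$ which is pulled back from $B(N_m)$. By (\ref{eq:trivial}),
\begin{equation}\label{eq:fixed}
\alpha_*(\partial_{N_m} \kappa_m) = \partial_{N_m} \kappa_m .
\end{equation}

\smallskip
\emph{Step 3: two positive classes.}
In this step and the next, write $Y = Y_n$. We show that
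\begin{equation}\label{eq:positive}
2[1_C] + \kappa_0 \qquad \text{and} \qquad [1_C] + [\lambda_0] + \kappa_0
\end{equation}
are classes of projections in matrix algebras over $C(Y) \otimes C$. Since $Z_0 = X(n)$, it suffices to find vector bundles over $Y \times X(n)$ with classes $2 + \kappa_0$ and $1 + [\lambda_0] + \kappa_0$.

The complex $Y \times B(n)$ has dimension $5$, so it carries a rank two bundle $W$ with $[W] = 2 + \kappa_0$. The pullback $(\id \times r)^* W$ is the first bundle we need.

For the second, consider $\iota \colon B(1) \to B(n)$. The pullback of $W$ to $Y \times S^1$ along $\iota \circ \gamma_0 = \gamma_0$ has class $2$. It is therefore trivial, as $Y \times S^1$ has dimension $4$. Since $\gamma_0 \colon S^1 \to B(1)$ is a homotopy equivalence, $(\id \times \iota)^* W$ is trivial over $Y \times B(1)$.

Let $X' \subset X(n)$ be the union of $B(n)$ and the pieces with $j \neq 0$. Then $X(n)$ is obtained by attaching $B(1) \times S^2$ to $X'$ along $B(1) \times \{s_0\}$, using $\iota$. Take the bundle $(\id \times r)^* W$ over $Y \times X'$, and the sum of a trivial line bundle and $H$ over $Y \times B(1) \times S^2$. Both pull back to trivial rank two bundles over $Y \times B(1) \times \{s_0\}$. So they can be glued to a bundle $W'$ over $Y \times X(n)$.

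Set $b = [W'] - (1 + [\lambda_0] + \kappa_0)$. This class restricts to zero on $Y \times X'$, where $\lambda_0$ is trivial. Hence it comes from
\[
K^0\big(Y \times X(n), \, Y \times X'\big) = K^0\big(Y \times B(1) \times S^2, \, Y \times B(1) \times \{s_0\}\big) .
\]
The group on the right injects into $K^0(Y \times B(1) \times S^2)$. The pullback of $b$ to $Y \times B(1) \times S^2$ is zero, because $\kappa_0$ pulls back to zero there. Thus $b = 0$, as required.

\smallskip
\emph{Step 4: the obstruction.}
Let $G = \varinjlim K^1(S^1 \times P_m)$, where the connecting maps are induced by the coordinate projections. Being a direct limit of free abelian groups, $G$ is torsion free. The maps $\gamma_1 \times \id \colon S^1 \times P_m \to Z_m$ are compatible with the maps $p_m$. By (\ref{eq:limit}), they induce a homomorphism
\[
R \colon K_1(C) \to G .
\]
We have $\sigma^{-1} \circ \gamma_1 = \gamma_0$, and (\ref{eq:trivial}) shows that $\gamma_0$ and $\gamma_1$ induce the same map on $K$-theory. Using the K\"unneth formula for $Z_m$ again, we get
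\begin{equation}\label{eq:R}
R \circ \alpha_* = R .
\end{equation}

Let $\beta$ be as in Claim (B). We show that for $w \in K_1(C)$,
\begin{equation}\label{eq:key}
\beta_* \kappa_0 = \kappa_0 + \mu_n(w) \quad \Longrightarrow \quad R(w) \notin nG .
\end{equation}
Suppose, to the contrary, that the equation holds and that $R(w) \in nG$. We have $\beta_*[\lambda_0] = \alpha_*[\lambda_0] = [\lambda_1]$. Applying $\id_{C(Y)} \otimes \beta$ to (\ref{eq:positive}), we see that
\[
2[1_C] + \kappa_0 + \mu_n(w) \qquad \text{and} \qquad [1_C] + [\lambda_1] + \kappa_0 + \mu_n(w)
\]
are classes of projections. Projections over $C(Y) \otimes C$ come, up to equivalence, from a finite stage, and so do equalities in $K$-theory. Using (\ref{eq:line}) and (\ref{eq:limit}), we can therefore find $l$, a representative $w' \in K^1(Z_l)$ of $w$, and vector bundles $W_1$ and $W_2$ over $Y \times Z_l$, such that
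\begin{align*}
[W_1] &= 2 + 2[\zeta_l] + \kappa_0 + \mu_n(w') , \\
[W_2] &= 1 + [\lambda_1] + 2[\zeta_l] + \kappa_0 + \mu_n(w') ,
\end{align*}
and
\begin{equation}\label{eq:divisible}
(\gamma_1 \times \id)^* w' \in n K^1(S^1 \times P_l) .
\end{equation}
Set $k = 2 \rank \zeta_l = 2(e_1 + \cdots + e_l)$. Both bundles have rank $k+2$.

Pull both bundles back along
\[
\id \times \eta \times \id \colon Y \times S^1 \times S^2 \times P_l \to Y \times Z_l ,
\]
and call the results $W_1'$ and $W_2'$. Then $[W_2'] = [W_1'] + [H] - 1$. With $x = c_1(H)$, this gives $c(W_2') = (1+x) \, c(W_1')$. The Chern class $c_{k+3}$ of a bundle of rank $k+2$ is zero, so
\[
0 = c_{k+3}(W_2') = c_{k+3}(W_1') + x \, c_{k+2}(W_1') = x \, c_{k+2}(W_1') .
\]
By the K\"unneth formula, $c_{k+2}(W_1') = a + xa'$ for unique $a, a' \in H^*(Y \times S^1 \times P_l)$. Since $x^2 = 0$, we get $xa = 0$, and hence $a = 0$.

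We now compute $a$ directly. It is the class $c_{k+2}$ of the restriction of $W_1'$ to $Y \times S^1 \times \{s_0\} \times P_l$. On this slice $\eta$ is the loop $\gamma_1$. So $\kappa_0$ restricts to $\mu_n(g)$, while $\mu_n(w')$ restricts to zero by (\ref{eq:divisible}) and (\ref{eq:bock}). The restricted bundle thus has class $2 + 2[\zeta_l] + \mu_n(g)$. By (\ref{eq:u}), its total Chern class is
\[
(1+u) \prod_{i=1}^{l} \big( 1 + c_1(L_i) \big)^{2e_i} .
\]
It follows that $a = u \prod_{i=1}^{l} c_1(L_i)^{2e_i}$. The product over $i$ generates the top cohomology group of $P_l = \prod_{i=1}^{l} \CP^{2e_i}$, and $u \neq 0$. By the K\"unneth formula, $a \neq 0$. This contradiction proves (\ref{eq:key}).

\smallskip
\emph{Step 5: conclusion.}
Let $m \geq 0$. Since $\beta$ agrees with $\alpha$ on $K_0(C)$, it follows from (\ref{eq:fixed}) that $\partial_{N_m}(\beta_* \kappa_m - \kappa_m) = 0$. By (\ref{eq:bock}), there is $w_m \in K_1(C)$ with
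\begin{equation}\label{eq:wm}
\beta_* \kappa_m = \kappa_m + \mu_{N_m}(w_m) .
\end{equation}
Apply $h_m^*$, which commutes with $\beta_*$. By (\ref{eq:reduce}) and (\ref{eq:kappa}), we obtain $\beta_* \kappa_0 = \kappa_0 + \mu_n(w_m)$. So (\ref{eq:key}) shows that $R(w_m) \notin nG$.

Given $j \geq 1$, choose $m$ so large that $N_m/\delta$ is divisible by $n$, where $\delta = \gcd(j, N_m)$. We show that $\beta_*^j \kappa_m \neq \kappa_m$. Since $\beta$ agrees with $\alpha$ on $K_1(C)$, iterating (\ref{eq:wm}) gives
\[
\beta_*^j \kappa_m = \kappa_m + \mu_{N_m}\big( w_m + \alpha_* w_m + \cdots + \alpha_*^{j-1} w_m \big) .
\]
Suppose that $\beta_*^j \kappa_m = \kappa_m$. By (\ref{eq:bock}), the sum in parentheses then lies in $N_m K_1(C)$. By (\ref{eq:R}), we get $j R(w_m) \in N_m G$. As $G$ is torsion free,
\[
(j/\delta) R(w_m) \in (N_m/\delta) G \subseteq nG .
\]
The integer $j/\delta$ is coprime to $N_m/\delta$, and hence to $n$. So $R(w_m) \in nG$, which we have ruled out. Thus $\beta^j$ acts nontrivially on $K(Y_{N_m};C)$. This proves Claim (B) and the theorem.
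\end{proof}

The construction leaves the following questions open.

\begin{qst}
Can the algebra in Corollary~\ref{cor:main} be chosen to have stable rank one? Our argument keeps track of a single summand whose trace tends to zero along the system. We do not see how to carry it out with untwisted point evaluations, such as those used in \cite{HP}.
\end{qst}

\begin{qst}
Let $A$ be a simple separable unital nuclear $C^*$-algebra, and let $\alpha \in \Aut(A)$ be such that $\alpha^2$ is approximately inner. Is there an automorphism $\beta$ with $\beta^2 = \id_A$ which agrees with $\alpha$ on $\Ell(A)$? The obstruction used here vanishes under this hypothesis.
\end{qst}

\begin{rmk}
Since $\alpha_m^{N_m} = \id$ for all $m$, the automorphism $\alpha$ generates a point-norm continuous action of the group $\varprojlim \Z/N_m$ of $n$-adic integers on $C$. So the action of $\Z/n$ on $\Ell(C)$ does lift to an action of a compact group which maps onto $\Z/n$, although it does not lift to an action of any such finite group.

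The algebra $C$ is not $\Zh$-stable. Indeed, let $q$ be a projection over $C_1$ with range $L_1^{\oplus 2e_1}$. Its trace is $2e_1/(1+e_1)$, which lies strictly between $1$ and $2$. By (\ref{eq:conn}), its image at stage $m$ has the class of a sum of copies of $L_1, \ldots, L_m$ in which $L_i$ occurs at most $2e_i$ times. That image has nonzero top Chern class, so it contains no trivial line bundle. Hence $1_C$ is not subequivalent to $q$. Thus $C$ does not have strict comparison, whereas simple unital exact $\Zh$-stable $C^*$-algebras do (\cite{Rordam}).
\end{rmk}

\end{document}
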